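\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\rhorow}{\varrho_{\mathrm{row}}}
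\newcommand{\rhocol}{\varrho_{\mathrm{col}}}

\begin{document}

\title{Rotation of words and combinatorial energy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kwon and Park that their combinatorial energy function on a Fock space is minus the charge, and that its generating function is a modified Hall--Littlewood function. The proof rests on one telescoping identity for the rotation of a word. It assumes neither the Nakayashiki--Yamada theorem nor the Lascoux--Sch\"utzenberger formula for the Kostka--Foulkes polynomials, and it reproves the latter.
\end{abstract}

\maketitle

\section{Introduction}

Expanding a Schur function in Hall--Littlewood functions gives the Kostka--Foulkes polynomials $K_{\lambda\mu}(q)$. By a theorem of Lascoux and Sch\"utzenberger \cite{LS78}, they count semistandard tableaux by charge. The classical proof goes through the Morris recurrence (see \cite{Bu,NR}), and another through the Haglund--Haiman--Loehr formula for Macdonald polynomials \cite{HHL}. Nakayashiki and Yamada \cite{NY} identified the charge with the energy function of an affine crystal.

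In \cite{KP} Kwon and Park extended this picture to the Fock space attached to any pair $(\A,\B)$ of $\Z_2$-graded ordered sets. They defined an energy function $\sD$ on the set $\F^n=\bigsqcup_{\mu\in\Z^n}\F^\mu$ of $n$-tuples of parabolically semistandard tableaux of level $1$. Their main result \cite[Theorems 4.3 and 4.5]{KP} is that
\begin{equation}\label{Eq:main}
\sD(\bT)=-\charge(Q_\bT),\qquad
Q^{\A/\B}_\mu=\sum_{\bT\in\F^\mu}q^{-\sD(\bT)}\bx_{\A/\B}^{\bT}.
\end{equation}
In the first identity $\bT\in\F^n$ is arbitrary and $Q_\bT$ is its recording tableau under the RSK correspondence of \cite{K08}. In the second, $\mu$ is weakly decreasing and $Q^{\A/\B}_\mu$ is an analogue of the modified Hall--Littlewood function.

Their proof quotes the theorems of \cite{LS78} and \cite{NY}, crystal skew Howe duality, and the bicrystal isomorphisms for Lie superalgebras in \cite{K07}. Other routes to some of these inputs are known. Lenart and Schilling \cite{LeS} obtain the theorem of \cite{NY} by following the charge along affine crystal operators. Gerber, Ion, Lecouvey and Lenart \cite{GILL} obtain the equality of generating functions from Macdonald polynomials. Patimo \cite{Pa} proves a formula for the charge as a sum over positive roots by means of the affine Grassmannian.

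Our aim is to prove \eqref{Eq:main}, in the same generality, without any of these results. On words in the letters $1,\dots,n$ consider the statistic
\[
E(w)=\sum_{1\le i<j\le n}\eta_i(S_{i+1}\cdots S_{j-1}w),\qquad \eta_i=\min\{\varepsilon_i,\varphi_i\},
\]
where the $S_i$ are the Lascoux--Sch\"utzenberger reflections. Up to sign and notation, $E$ is $\sD$. A telescoping sum shows that moving the first letter of $w$ to the end changes $E$ by
\begin{equation}\label{Eq:intro}
1-\#\{\,j\mid 1\le j\le n,\ S_1\cdots S_{j-1}w\text{ begins with }1\,\}
\end{equation}
(Proposition \ref{Prop:rotation}). We use this twice. First, rotating a tableau until it has one row shows that $E$ is the charge, in every weight (Theorem \ref{Thm:charge}). Second, we place a column before a word and a row after it, and move the largest letter from one to the other. This move is a rotation, and it gives a sign-reversing involution which proves the triangularity characterizing Hall--Littlewood functions (Theorem \ref{Thm:HL}).

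Apart from this we use only textbook facts, which are stated as (I), \eqref{Eq:triangular}, (W1), (W2) and (C1)--(C3) below. The proof of the second identity in \eqref{Eq:main} involves neither the charge nor the correspondence of \cite{K08}.

Several of the ideas are borrowed. Cyclage, the commutation of rotation with the $S_i$, and column complementation come from \cite{LS81}. Sums of local statistics such as $\eta_i$ were related to cyclage in \cite{LLT95,SW,Sh}. Proving a triangularity by an involution on signed objects is the strategy of \cite{HHL}, and our involution is the familiar one for $\sum_a(-1)^ae_ah_{k-a}=0$. The statement of Theorem \ref{Thm:charge} and the crystal structure on $\F^n$ behind Proposition \ref{Prop:D=E} are due to Kwon and Park. What is new, to our knowledge, is the formula \eqref{Eq:intro} in arbitrary weight and its combination with this involution in Lemma \ref{Lem:involution}.

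Section 2 fixes the definitions of $Q_\bT$ and $Q^{\A/\B}_\mu$. Section 3 concerns ordinary words only and contains the main argument. Section 4 recalls $\sD$ and deduces \eqref{Eq:main}.

\section{Parabolically semistandard tableaux}

\subsection{Semistandard tableaux}
Fix $n\ge1$ and put $[n]=\{1<\dots<n\}$. Let $\Z^n_+$ be the set of weakly decreasing vectors in $\Z^n$, and $\cP_n\subset\Z^n_+$ the set of partitions. For $\lambda\in\cP_n$, let $SST(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ with entries in $[n]$. We identify such a tableau with its row word, in which the rows are read from left to right, starting with the bottom one.

A \emph{graded alphabet} is a countable totally ordered set $\cC=\cC_0\sqcup\cC_1$ of even and odd letters. The letters of $[n]$ are even. A \emph{row} over $\cC$ is a weakly increasing word in which no odd letter is repeated. A \emph{column} is a strictly decreasing word over $[n]$. Both may be empty.

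In \emph{row insertion}, an even letter $x$ bumps the leftmost entry $>x$ of a row, and an odd letter $x$ bumps the leftmost entry $\ge x$. \emph{Column insertion} is the transpose of row insertion for the opposite grading. Let $\sP(w)$ be the result of row inserting the letters of a word $w$ from left to right. We need the classical symmetries \cite[Theorems 3.2.3 and 3.6.6]{Sa}:
\begin{itemize}
\item[(I)] The standard recording tableau of a permutation $\tau$ is $\sP(\tau^{-1})$. Reading $\tau$ backwards transposes $\sP(\tau)$.
\end{itemize}

Let $\bR=(R_1,\dots,R_n)$ be a tuple of rows over $\cC$. Row insert $R_1,\dots,R_n$ in turn, and record the boxes created by $R_j$ with the letter $j$. We write $\rhorow(\bR)$ for the pair of the insertion and recording tableaux. The pair $\rhocol(\bR)$ is defined in the same way by column insertion, with each $R_j$ read from right to left. Let $\bR^\pi$ be the tuple obtained by reversing each word $R_j$ and reversing the order of $\cC$.

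For $c\in\cC$, let $u_c$ be the word having one letter $j$ for each occurrence of $c$ in $R_j$, arranged as a row if $c$ is even and as a column if $c$ is odd. Let $u(\bR)$ be the product of the $u_c$ in increasing order of $c$. The next lemma is a form of the well-known symmetry of RSK.

\begin{lem}\label{Lem:recording}
The recording tableaux of $\rhorow(\bR)$ and of $\rhocol(\bR^\pi)$ both equal $\sP(u(\bR))$.
\end{lem}

\begin{proof}
Standardize $z=R_1\cdots R_n$ to a permutation $\tau$ of $1,\dots,L$, numbering equal even letters from left to right and equal odd letters from right to left. During row insertion, each row of the tableau expels the copies of a letter in the order in which it received them. So they reach every row in the order they have in $z$, and the insertions of $z$ and $\tau$ follow the same bumping paths. By (I), the recording tableau of $\rhorow(\bR)$ is therefore obtained from $\sP(\tau^{-1})$ by replacing each position in $z$ with the index $j$ of the row $R_j$ containing it.

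The same replacement turns $\tau^{-1}$ into $u(\bR)$. Since $\tau$ increases along each $R_j$, the standardization of $u(\bR)$ is $\tau^{-1}$. Thus the replacement turns $\sP(\tau^{-1})$ into $\sP(u(\bR))$.

Up to transposition, $\rhocol(\bR^\pi)$ row inserts the same word $z$ with the order and the grading both reversed. This replaces each $\tau(p)$ by $L+1-\tau(p)$, so it reverses the word $\tau^{-1}$. By (I) the two transpositions cancel.
\end{proof}

\subsection{The recording tableau}
Let $\A$ and $\B$ be disjoint graded alphabets. A \emph{parabolically semistandard tableau of level $1$} is a pair $T=(T^+,T^-)$ of a row over $\A$ and a row over $\B$. Let $\F$ be the set of these pairs. For $\mu\in\Z^n$ put
\[
\F^\mu=\{\,\bT=(T_1,\dots,T_n)\in\F^n\mid |T_j^+|-|T_j^-|=\mu_j\text{ for all }j\,\},
\]
where $|\cdot|$ is the length. We write $\bT^\pm=(T_1^\pm,\dots,T_n^\pm)$. If $c\in\A\sqcup\B$ occurs $m_{cj}$ times in $T_j$, we set
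\[
\bx_{\A/\B}^\bT=\prod_{j\in[n]}\Big(\prod_{a\in\A}x_a^{m_{aj}}\prod_{b\in\B}x_b^{-m_{bj}}\Big).
\]

The tableau $Q_\bT$ of \cite{K08} is constructed as follows (see \cite[Section 2.3]{KP}). For a column $C$, let $C^\vee$ be the column formed by the letters of $[n]$ not in $C$.
\begin{itemize}
\item[($\kappa$-1)] Let $Q$ be the recording tableau of $\rhocol((\bT^-)^\pi)$. Let $C_1,\dots,C_d$ be its columns from left to right, where empty columns are allowed at the end. Let $Q^\vee$ be the tableau with columns $C_d^\vee,\dots,C_1^\vee$.
\item[($\kappa$-2)] Let $\mathbf Y=(Y_1,\dots,Y_n)$ be the tuple of rows over $[n]$ with $\rhorow(\mathbf Y)=(H,Q^\vee)$, where $H$ has only letters $i$ in its $i$th row.
\item[($\kappa$-3)] Let $U_R$ be the recording tableau of $\rhorow(Y_1T_1^+,\dots,Y_nT_n^+)$, where the letters of $[n]$ are smaller than those of $\A$.
\item[($\kappa$-4)] The rational tableau $Q_\bT$ is obtained from $U_R$ by complementing its first $d$ columns and writing them with negative letters.
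\end{itemize}
The last step will play no role, since $\charge(Q_\bT)$ is by definition $\charge(U_R)$ \cite[Section 3.3]{KP}. Lemma \ref{Lem:recording} gives
\begin{equation}\label{Eq:kappa}
Q=\sP(u(\bT^-)),\qquad Q^\vee=\sP(u(\mathbf Y)),\qquad U_R=\sP\big(u(\mathbf Y)\,u(\bT^+)\big).
\end{equation}

\begin{ex}\label{Ex:1}
Let $n=3$, $\A=\{a<a'\}$ and $\B=\{b\}$, where only $a'$ is odd. Take
\[
\bT=\big((aa',\emptyset),\ (aa,b),\ (a',b)\big)\in\F^{(2,1,0)}.
\]
Then $u(\bT^-)=23=Q$ and $u(\bT^+)=122\,31$. With $d=2$ we find
\[
Q^\vee=\begin{matrix}1&1\\2&3\end{matrix}\ ,\qquad
\mathbf Y=(22,1,1),\qquad
U_R=\begin{matrix}1&1&1&1&2&3\\2&2\\3\end{matrix}\ .
\]
\end{ex}

\subsection{Hall--Littlewood functions}
Let $\Lambda_n$ be the ring of symmetric polynomials in $x_1,\dots,x_n$ over $\mathbb Q(q)$. We write $e_k$, $h_k$, $s_\lambda$ and $P_\lambda$ for the elementary, complete, Schur and Hall--Littlewood polynomials, and put
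\[
g_k=\sum_{a=0}^k(-q)^ae_ah_{k-a},\qquad g_\lambda=g_{\lambda_1}g_{\lambda_2}\cdots .
\]
(These are the $q_k$ and $q_\lambda$ of \cite{Mac}.) Order the partitions in $\cP_n$ of a given size lexicographically. By \cite[III, (2.6), (2.11) and (2.16)]{Mac},
\begin{equation}\label{Eq:triangular}
P_\lambda\in s_\lambda+\sum_{\nu<\lambda}\mathbb Q(q)\,s_\nu,\qquad
P_\lambda\in\sum_{\nu\ge\lambda}\mathbb Q(q)\,g_\nu .
\end{equation}

The rule $P_{\mu+(d^n)}=(x_1\cdots x_n)^dP_\mu$ extends the $P_\mu$ to a basis of the symmetric Laurent polynomials, indexed by $\Z^n_+$. As in \cite[Section 2.5]{KP}, the series $Q_\mu^{\A/\B}$ are defined by
\begin{equation}\label{Eq:Cauchy}
\prod_{j\in[n]}\frac{\prod_{a\in\A_1}(1+x_ax_j)\prod_{b\in\B_1}(1+x_b^{-1}x_j^{-1})}
{\prod_{a\in\A_0}(1-x_ax_j)\prod_{b\in\B_0}(1-x_b^{-1}x_j^{-1})}
=\sum_{\mu\in\Z^n_+}Q^{\A/\B}_\mu P_\mu .
\end{equation}
The left-hand side expands as $\sum_{\mu\in\Z^n}\sum_{\bT\in\F^\mu}\bx_{\A/\B}^\bT\,x^\mu$, where $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$.

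\section{Crystals and charge statistic}

\subsection{Crystals}
In this section words are over $[n]$. The weight $\wt(w)\in\Z^n$ lists the multiplicities of the letters of $w$. We call $w$ \emph{dominant} if $\wt(w)\in\cP_n$.

Let $1\le i<n$. In the subword of $w$ formed by the letters $i$ and $i+1$, repeatedly cancel a letter $i+1$ with a letter $i$ directly after it. The remaining letters, called \emph{free}, form a word $i^{\varphi}(i+1)^{\varepsilon}$. Put $\varphi_i(w)=\varphi$, $\varepsilon_i(w)=\varepsilon$ and $\eta_i(w)=\min\{\varepsilon,\varphi\}$. The operator $\tf_i$ changes the last free $i$ to $i+1$, and $\te_i$ changes the first free $i+1$ to $i$; the value is $\mathbf 0$ if there is no such letter. The reflection $S_i$ replaces the free letters by $i^{\varepsilon}(i+1)^{\varphi}$, so it acts on $w$ as $\tf_i^{\,\varphi-\varepsilon}$ or $\te_i^{\,\varepsilon-\varphi}$.

The arrows $w\to\tf_iw$ make the set of words a colored graph. We write $v\equiv w$ if an isomorphism of colored graphs between their connected components sends $v$ to $w$. The weights need not agree. The following facts are standard (see \cite{KN,LLT02,LS81}).
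\begin{itemize}
\item[(W1)] The $S_i$ define an action of the symmetric group $\mathfrak S_n$ on words.
\item[(W2)] Each $SST(\lambda)$ is a connected component, and $w\equiv\sP(w)$ for every word $w$. In particular, a tableau is equivalent to the product of its columns from left to right.
\end{itemize}
On a product $vw$, the operators $\te_i$ and $\tf_i$ act on one factor, which is chosen by comparing $\varepsilon_i(v)$ with $\varphi_i(w)$. Hence $\equiv$ is compatible with products.

Call a finite set $B$ of words \emph{closed} if it is a union of components, and put $\ch B=\sum_{w\in B}x^{\wt(w)}$. A product of closed sets is closed. By (W2), the rows of a given length form a closed set, and so do the columns.

\subsection{Rotation}
Define
\[
E(w)=\sum_{1\le i<j\le n}\eta_i(S_{i+1}\cdots S_{j-1}w).
\]
Since $\eta_i$ and $S_i$ can be read from the colored graph, $v\equiv w$ implies $E(v)=E(w)$.

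For a nonempty word $w=xv$ with first letter $x$, put $\rot(w)=vx$. Let $\chi_i(w)$ be $1$ if $x=i$ and $0$ otherwise.

\begin{lem}\label{Lem:local}
The map $\rot$ commutes with $S_i$, and
\[
\eta_i(\rot(w))-\eta_i(w)=\chi_{i+1}(w)-\chi_i(S_iw).
\]
\end{lem}

\begin{proof}
Write $w$ on a circle, with a cut between its last and first letters, and perform the cancellation on the circle. Two cancellable pairs never overlap, so the resulting matching does not depend on the order of the cancellations or on the position of the cut. Draw an arc forwards from each matched $i+1$ to its partner.

We may first cancel as in $w$, which leaves $i^\varphi(i+1)^\varepsilon$, and then match the last $\eta_i(w)$ of these letters with the first $\eta_i(w)$. So $\eta_i(w)$ is the number of arcs passing over the cut, and $S_i$ changes exactly the unmatched letters $i$ or $i+1$. In particular $S_i$ commutes with $\rot$.

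Rotation moves the cut past the first letter. The number of arcs over the cut goes up by one if this letter is a matched $i+1$, goes down by one if it is a matched $i$, and is unchanged otherwise. In each case the change is $\chi_{i+1}(w)-\chi_i(S_iw)$.
\end{proof}

\begin{prop}\label{Prop:rotation}
For every nonempty word $w$,
\[
E(\rot(w))=E(w)+1-N(w),\quad\text{where}\quad N(w)=\sum_{j=1}^n\chi_1(S_1\cdots S_{j-1}w).
\]
Moreover, $N(\sigma w)=N(w)$ for all $\sigma\in\mathfrak S_n$.
\end{prop}

\begin{proof}
Fix $j\in[n]$ and put $w^{(i)}=S_i\cdots S_{j-1}w$ for $i\le j$, so that $w^{(j)}=w$. By Lemma \ref{Lem:local}, rotating $w$ changes $\sum_{i<j}\eta_i(w^{(i+1)})$ by
\[
\sum_{i<j}\big(\chi_{i+1}(w^{(i+1)})-\chi_i(w^{(i)})\big)=\chi_j(w)-\chi_1(S_1\cdots S_{j-1}w).
\]
Summing over $j$ gives the formula.

The subgroup $G=\langle S_2,\dots,S_{n-1}\rangle$ does not touch the letters $1$, and $\mathfrak S_n$ is the disjoint union of the $n$ cosets $GS_1\cdots S_{j-1}$. Hence $(n-1)!\,N(w)=\sum_{\sigma\in\mathfrak S_n}\chi_1(\sigma w)$, which is constant on orbits.
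\end{proof}

For a word $v$ without letters $1$, let $\bar v$ be the word over $[n-1]$ obtained by lowering each letter by one. For $\mu\in\cP_n$, put $\bar\mu=(\mu_2,\dots,\mu_n)$ and $m(\mu)=\#\{\,j\mid\mu_j=\mu_1\,\}$.

\begin{cor}\label{Cor:dominant}
Let $w$ be a nonempty dominant word of weight $\mu$.
\begin{itemize}
\item[(1)] If $w$ does not begin with $1$, then $N(w)=0$ and $E(\rot(w))=E(w)+1$.
\item[(2)] If $w=v1^k$ with $k=\mu_1$, then
\[
E(v1^k)=E(\bar v),\qquad E(1v1^{k-1})=E(\bar v)+m(\mu)-1 .
\]
\end{itemize}
\end{cor}

\begin{proof}
For $j\ge2$, the operator $S_2\cdots S_{j-1}$ sends a word of weight $\mu$ to a word with the same letters $1$ and with $\mu_j\le\mu_1$ letters $2$.

(1) On such a word $S_1$ creates no new letter $1$. So $N(w)=0$.

(2) In $S_2\cdots S_{j-1}(v1^k)$ every $2$ is cancelled by a $1$. So the terms of $E(v1^k)$ with $i=1$ vanish, and the others add up to $E(\bar v)$.

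Now consider $S_2\cdots S_{j-1}(1v1^{k-1})$. If $\mu_j=k$, then $S_1$ fixes this word. If $\mu_j<k$, then every $2$ is cancelled and the initial $1$ is free, so $S_1$ changes it to $2$. Counting also $j=1$, we get $N(1v1^{k-1})=m(\mu)$. Proposition \ref{Prop:rotation} gives the second formula.
\end{proof}

\subsection{Charge statistic}
The charge $c(w)$ of a dominant word has the following classical properties, which amount to its definition by cyclage (see \cite[Section 5]{LS81} or \cite{LLT02}).
\begin{itemize}
\item[(C1)] $c(w)=c(\sP(w))$.
\item[(C2)] $c(\rot(w))=c(w)+1$ if $w$ begins with a letter other than $1$.
\item[(C3)] $c(1^{\mu_1}\cdots n^{\mu_n})=\sum_j(j-1)\mu_j$.
\end{itemize}
Every $\mathfrak S_n$-orbit contains a unique dominant word $w$, and one puts $\charge(\sigma w)=c(w)$ for $\sigma\in\mathfrak S_n$.

\begin{thm}[{cf.\ \cite[Theorem 3.2]{KP}}]\label{Thm:charge}
The statistics $E$ and $\charge$ agree on all words.
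\end{thm}

\begin{proof}
Fix $\sigma\in\mathfrak S_n$ and $\mu\in\cP_n$. For words $w$ of weight $\mu$, put $\Delta(w)=E(\sigma w)-c(w)$. By (W2) and (C1), $\Delta(\sP(w))=\Delta(w)$. If $w$ begins with a letter other than $1$, then $N(\sigma w)=N(w)=0$, and so $\Delta(\rot(w))=\Delta(w)$ by Lemma \ref{Lem:local}, Proposition \ref{Prop:rotation} and (C2).

A tableau $w$ with more than one row does not begin with $1$. Replacing it by $\sP(\rot(w))$ preserves $\Delta$ and increases $c$. There are finitely many tableaux of weight $\mu$, so we may assume that $w$ is a row. Let $\nu=\wt(\sigma w)$. Then $S_{i+1}\cdots S_{j-1}\sigma w$ is a row with $\nu_i$ letters $i$ and $\nu_j$ letters $i+1$. Hence
\[
E(\sigma w)=\sum_{i<j}\min\{\nu_i,\nu_j\}=\sum_j(j-1)\mu_j=c(w).\qedhere
\]
\end{proof}

\subsection{Hall--Littlewood expansion}
For $\mu\in\cP_n$, define a linear form $L_\mu$ on $\Lambda_n$ by
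\begin{equation}\label{Eq:L}
L_\mu(\ch B)=\sum_{w\in B,\ \wt(w)=\mu}q^{E(w)}
\end{equation}
for the sets $B=SST(\lambda)$, whose characters $s_\lambda$ form a basis. By (W2), $\sP$ maps any component bijectively onto some $SST(\lambda)$, preserving $\wt$ and $E$. So \eqref{Eq:L} holds for every closed set $B$.

\begin{lem}\label{Lem:involution}
Let $n\ge2$, $k\ge1$ and $f\in\Lambda_n$, and put $\bar f=f(0,x_1,\dots,x_{n-1})$. Then
\[
L_\mu(g_kf)=
\begin{cases}
0&\text{if }k>\mu_1,\\
(1-q^{m(\mu)})\,L_{\bar\mu}(\bar f)&\text{if }k=\mu_1.
\end{cases}
\]
\end{lem}

\begin{proof}
We may take $f=s_\lambda$. Applying \eqref{Eq:L} to each product $e_as_\lambda h_{k-a}$ gives
\[
L_\mu(g_ks_\lambda)=\sum_{(C,v,R)}(-q)^{|C|}\,q^{E(CvR)},
\]
where $C$ is a column, $v\in SST(\lambda)$, $R$ is a row, $|C|+|R|=k$ and $\wt(CvR)=\mu$.

Let $x$ be the largest letter of $CR$. If $x$ occurs in $C$, then it is the first letter of $C$, and we move it to the end of $R$. Otherwise $x$ is the last letter of $R$, and we move it to the front of $C$. This is an involution on the triples. A move of the first kind rotates $CvR$ and lowers $|C|$ by one. If $x>1$, it raises $E$ by one by Corollary \ref{Cor:dominant}(1), so the two terms cancel. Only the triples with $x=1$ remain, and hence
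\[
L_\mu(g_ks_\lambda)=\sum_{v\in SST(\lambda),\ \wt(v1^k)=\mu}\Big(q^{E(v1^k)}-q^{1+E(1v1^{k-1})}\Big).
\]
If $k>\mu_1$, the sum is empty. If $k=\mu_1$, then $\bar v$ runs over the tableaux of shape $\lambda$ and weight $\bar\mu$, and the summand is $(1-q^{m(\mu)})q^{E(\bar v)}$ by Corollary \ref{Cor:dominant}(2).
\end{proof}

\begin{thm}\label{Thm:HL}
For every closed set $B$,
\[
\ch B=\sum_{w\in B\ \mathrm{dominant}}q^{E(w)}P_{\wt(w)}.
\]
\end{thm}

\begin{proof}
By \eqref{Eq:L} it suffices to show that $L_\mu(P_\lambda)=\delta_{\lambda\mu}$. We may assume that $|\lambda|=|\mu|$.

Suppose that $\lambda\le\mu$. There is no tableau of weight $\mu$ and shape $\nu<\mu$. The only one of shape $\mu$ is $n^{\mu_n}\cdots1^{\mu_1}$, and it has $E=0$ by repeated use of Corollary \ref{Cor:dominant}(2). So $L_\mu(P_\lambda)=\delta_{\lambda\mu}$ by the first part of \eqref{Eq:triangular}.

Suppose that $\lambda>\mu$. By the second part of \eqref{Eq:triangular}, it suffices to show that $L_\mu(g_\nu)=0$ for all $\nu>\mu$ of size $|\mu|$. There is no such $\nu$ when $n=1$. For $n\ge2$, either $\nu_1>\mu_1$, or $\nu_1=\mu_1\ge1$ and $\bar\nu>\bar\mu$. So the claim follows from Lemma \ref{Lem:involution}, with $k=\nu_1$ and $f=g_{\bar\nu}$, by induction on $n$.
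\end{proof}

For $B=SST(\lambda)$, Theorems \ref{Thm:charge} and \ref{Thm:HL} give the formula $K_{\lambda\mu}(q)=\sum_T q^{c(T)}$ of \cite{LS78}, where $T$ runs over the tableaux of shape $\lambda$ and weight $\mu$.

\section{A combinatorial energy function}

\subsection{Combinatorial energy function}
We recall the definitions of \cite[Section 4.1]{KP}. Let $(T_1,T_2)\in\F^2$. For $a\in\A$ and $b\in\B$ form the sign sequences
\[
\mathsf s_a=\begin{cases}-^{m_{a2}}\,+^{m_{a1}}&(a\text{ even}),\\ +^{m_{a1}}\,-^{m_{a2}}&(a\text{ odd}),\end{cases}
\qquad
\mathsf s_b=\begin{cases}-^{m_{b1}}\,+^{m_{b2}}&(b\text{ even}),\\ +^{m_{b2}}\,-^{m_{b1}}&(b\text{ odd}).\end{cases}
\]
Each sign stands for one letter of $T_1$ or $T_2$. Let $\mathsf s(T_1,T_2)$ consist of the $\mathsf s_a$ in decreasing order of $a$, followed by the $\mathsf s_b$ in increasing order of $b$. Repeated cancellation of adjacent pairs $(+\,-)$ leaves a sequence $-^\varepsilon+^\varphi$.

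The \emph{local energy} is $\sH(T_1,T_2)=-\min\{\varepsilon,\varphi\}$. The \emph{combinatorial $R$-matrix} $\varsigma$ changes the remaining sequence to $-^\varphi+^\varepsilon$, and moves the letter attached to each changed sign to the other member of the pair. Let $\sH_i$ and $\varsigma_i$ denote these maps applied to $(T_i,T_{i+1})$. The \emph{combinatorial energy function} is
\[
\sD(\bT)=\sum_{1\le i<j\le n}\sH_i(\varsigma_{i+1}\cdots\varsigma_{j-1}\bT)\qquad(\bT\in\F^n).
\]
We can now state the two theorems of Kwon and Park.

\begin{thm}[{\cite[Theorem 4.3]{KP}}]\label{Thm:energy}
For all $\bT\in\F^n$, we have $\sD(\bT)=-\charge(Q_\bT)$. In particular, $\sD(\bT)$ depends only on $Q_\bT$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.5]{KP}}]\label{Thm:character}
For all $\mu\in\Z^n_+$,
\[
Q_\mu^{\A/\B}=\sum_{\bT\in\F^\mu}q^{-\sD(\bT)}\bx_{\A/\B}^\bT .
\]
\end{thm}

\subsection{Proof of Theorems \ref{Thm:energy} and \ref{Thm:character}}
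Both statements are trivial for $n=1$, so let $n\ge2$. It remains to translate $\bT$ into a word. For a letter $x\in[n]$, let $x^*$ be the column of all letters other than $x$. For a word $v=v_1\cdots v_r$, put $v^*=v_r^*\cdots v_1^*$. The map $v\mapsto v^*$ is injective.

\begin{lem}\label{Lem:dual}
The map $v\mapsto v^*$ preserves closed sets and the relation $\equiv$. In {\rm($\kappa$-1)} we have $Q^*\equiv Q^\vee$.
\end{lem}

\begin{proof}
If $x\ne i,i+1$, the letters $i+1$ and $i$ of $x^*$ cancel each other. Of these two letters, $i^*$ contains only $i+1$ and $(i+1)^*$ contains only $i$, and changing that letter interchanges $i^*$ and $(i+1)^*$. So the cancellation in $v^*$ is that in $v$, read backwards with $i$ and $i+1$ exchanged. With $\mathbf 0^*=\mathbf 0$, it follows that
\[
\te_i(v^*)=(\tf_iv)^*,\qquad \tf_i(v^*)=(\te_iv)^*.
\]
This gives the first assertion. The map $C\mapsto C^\vee$ on columns obeys the same two rules, so $C^*\equiv C^\vee$. Thus $Q^*\equiv C_d^*\cdots C_1^*\equiv C_d^\vee\cdots C_1^\vee\equiv Q^\vee$ by (W2).
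\end{proof}

For $\bT\in\F^n$ put
\[
w(\bT)=u(\bT^-)^*\,u(\bT^+).
\]
This word consists of the blocks $u_b^*$ in decreasing order of $b\in\B$, followed by the blocks $u_a$ in increasing order of $a\in\A$. For a monomial $M$, let $\F^n_M$ be the set of $\bT$ with $\bx_{\A/\B}^\bT=M$. As $\bT$ runs over $\F^n_M$, the $u_c$ run independently over all rows or all columns of prescribed lengths. So $w$ maps $\F^n_M$ bijectively onto a closed set $B_M$.

\begin{prop}\label{Prop:D=E}
For all $\bT\in\F^n$, we have $\sD(\bT)=-E(w(\bT))$.
\end{prop}

\begin{proof}
Keep only the letters $i$ and $i+1$ of $w(\bT)$, and drop the pairs that cancel inside a factor $x^*$. Write $+$ for $i$ and $-$ for $i+1$, and read the result backwards. The block $u_a$ gives $\mathsf s_a$ and the block $u_b^*$ gives $\mathsf s_b$, both formed for $(T_i,T_{i+1})$. So we obtain $\mathsf s(T_i,T_{i+1})$, with the same cancellation rule. Hence $\sH_i(\bT)=-\eta_i(w(\bT))$, and $\varsigma_i$ and $S_i$ change the same signs.

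Since $w(\bT)$ lies in a closed set $B_M$, we have $S_iw(\bT)=w(\bT')$ for some $\bT'\in\F^n_M$. Changing a sign in the block of $c$ changes one letter of $u_c$ between $i$ and $i+1$, that is, it moves one letter $c$ between $T_i$ and $T_{i+1}$. Thus $\bT'=\varsigma_i\bT$, and the sums defining $\sD(\bT)$ and $-E(w(\bT))$ agree term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:energy}]
By \eqref{Eq:kappa}, (W2) and Lemma \ref{Lem:dual},
\[
U_R\equiv u(\mathbf Y)\,u(\bT^+)\equiv Q^\vee u(\bT^+)\equiv Q^*u(\bT^+)\equiv w(\bT).
\]
Hence $-\sD(\bT)=E(w(\bT))=E(U_R)=\charge(U_R)$ by Proposition \ref{Prop:D=E} and Theorem \ref{Thm:charge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:character}]
Let $M$ be a monomial of degree $r$ in the variables $x_b^{-1}$ $(b\in\B)$. For $\bT\in\F^n_M\cap\F^\mu$, the word $w(\bT)$ has weight $\mu+(r^n)$. Apply Theorem \ref{Thm:HL} to $B_M$ and divide by $(x_1\cdots x_n)^r$. By Proposition \ref{Prop:D=E} we get
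\[
\sum_{\mu\in\Z^n}\ \sum_{\bT\in\F^n_M\cap\F^\mu}x^\mu
=\sum_{\mu\in\Z^n_+}\ \sum_{\bT\in\F^n_M\cap\F^\mu}q^{-\sD(\bT)}P_\mu .
\]
The left-hand side is the coefficient of $M$ in \eqref{Eq:Cauchy}. Comparing the coefficients of $P_\mu$, for every $M$, proves the theorem.
\end{proof}

\begin{ex}
For $\bT$ in Example \ref{Ex:1}, we have
\[
w=w(\bT)=21\;31\;122\;31,\qquad S_2w=21\;31\;123\;31 .
\]
Thus $\varsigma_2$ moves one letter $a$ from $T_2$ to $T_3$. Since $\eta_1(w)=\eta_2(w)=1$ and $\eta_1(S_2w)=0$, we get $\sD(\bT)=-2$. On the other hand, the usual algorithm \cite[III.6]{Mac} splits $U_R=3\;22\;111123$ into the standard subwords $321$, $213$, $12$ and $1$. Their charges are $0$, $1$, $1$ and $0$, so $\charge(Q_\bT)=2$.
\end{ex}

\end{document}
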